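\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[small]{titlesec}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\bp}{\mathrm{bp}}

\title{The Least Stable Matching:\\
{\large a Proof of the Shield--Core Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how far preferences alone can limit the instability of a matching. We show that every marriage market with $n$ agents on each side has a perfect matching with at least $\lfloor (n-1)^2/4\rfloor$ blocking pairs, and that no perfect matching of the cyclic market has more. This proves the Shield--Core conjecture of Ishida. The bound comes from a structural result: whenever $a+b=n-1$, some perfect matching is blocked by every pair formed from a group of $a$ men and a group of $b$ women. Such a matching can be found in quadratic time. We also obtain asymptotically sharp answers for unbalanced markets and for roommates.
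\end{abstract}

\section{Introduction}

A matching that is chosen without regard to preferences will usually be unstable. The standard measure of its instability is the number of blocking pairs, that is, pairs of agents who prefer each other to their partners. The smallest value of this measure is well understood. Whatever the preferences, a marriage market has a matching with no blocking pair. Our paper concerns the largest value, which depends a great deal on preferences. In some markets all agents can be given their last choices at once, and then every pair that is not a couple blocks. In others, hurting one member of a couple necessarily helps the other, and this limits the instability of every matching.

How much protection of this kind can preferences give? Take a market with $n$ men and $n$ women, and count the blocking pairs of its least stable perfect matching. The minimum of this count over all preference profiles is the \emph{Shield number} $\sigma(n)$. The Shield--Core conjecture \citep{ishida} asserts that the minimum is attained by the cyclic market, in which the lists on each side are rotations of one another and the two sides have exactly opposed interests.

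We prove the conjecture for every $n$ and show that (Theorem~\ref{th_shield})
\[
\sigma(n)=\left\lfloor \frac{(n-1)^2}{4}\right\rfloor .
\]
Thus every market has a matching that is blocked by about a quarter of all pairs, or more. Averaging over uniformly random matchings guarantees only a sixth.

The lower bound follows from a stronger statement about how the blocking pairs can be arranged. For any $a$ and $b$ with $a+b=n-1$, we construct a perfect matching, a group of $a$ men, and a group of $b$ women such that each of these men blocks with each of these women (Theorem~\ref{th_biclique}). No larger groups can be guaranteed. The construction runs deferred acceptance on reversed preference lists, lets each man go through his list twice, and stops partway.

The same idea applies in other markets. When one side is longer than the other, we determine the analog of the Shield number up to a relative error that vanishes as the short side grows, however large the imbalance (Theorem~\ref{th_unbalanced}). In the roommates problem, where any two agents can be paired, the answer is again asymptotically one quarter of all pairs (Theorem~\ref{th_roommates}).

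\paragraph{Related literature.}
The closest work is \cite{ishida}, who studies the Shield number, singles out the cyclic market under the name Hollow-Shell, and states the conjecture. That paper obtains a quadratic lower bound by rearrangement and considers the realizability of complete bipartite graphs of blocking pairs. Theorem~\ref{th_biclique} identifies exactly which of these graphs can be realized in every market.

Counting blocking pairs has a longer history. \cite{eriksson} use their share to measure instability in decentralized markets, with random matchings as a benchmark. The literature on almost stable matchings \citep{abraham,biro} minimizes their number in settings where a stable matching does not exist or is too small. There the market is given and the best matching is sought. Here we seek the market whose worst matching is as good as possible.

Our construction builds on deferred acceptance \citep{gale}, in the form with one offer at a time \citep{mcvitie}. The device of letting a man go through his list again with raised priority is due to \cite{kiraly}, and the version in which any second-round offer beats any first-round offer is due to \cite{kavitha}. These authors use the final outcome to obtain large stable or popular matchings. We reverse the preferences and use the intermediate states.

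Our upper bound counts nested pairs of arcs in the circular diagram of a permutation. Counts of this kind are familiar from the combinatorics of the totally nonnegative Grassmannian \citep{postnikov,corteel,knutson}. The inequality we need is a close relative of Corteel's identity between crossings and alignments, and we give a direct proof. For roommates, we follow \cite{aharoni} in obtaining a fractional stable matching from the lemma of \cite{scarf}.

\section{Motivation}\label{sec_motivation}

We begin with the market that turns out to be extremal. There are men $m_1,\dots,m_n$ and women $w_1,\dots,w_n$, with indices read modulo $n$. In the \textbf{cyclic market}, preferences are
\begin{equation}\label{eq_cyclic}
\begin{aligned}
m_i&\colon\quad w_i\succ w_{i+1}\succ\dots\succ w_{i-1},\\
w_j&\colon\quad m_{j+1}\succ m_{j+2}\succ\dots\succ m_j .
\end{aligned}
\end{equation}
If a man puts a woman in position $r$ from the top, then she puts him in position $r$ from the bottom.

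A first way to look for an unstable matching is to draw one uniformly at random. Suppose that a man $m$ ranks $s$ women below $w$, and that $w$ ranks $t$ men below $m$. Then $(m,w)$ blocks with probability $st/(n(n-1))$. In any market, each of the values $0,\dots,n-1$ occurs $n$ times as $s$ and $n$ times as $t$. By the rearrangement inequality, the expected number of blocking pairs is at least
\[
\frac{1}{n-1}\sum_{s=0}^{n-1}s(n-1-s)=\frac{n(n-2)}{6}.
\]
The cyclic market attains this value, so the averaging argument cannot be improved.

A deliberate choice produces more instability. Let $a+b=n-1$. In the cyclic market, match $m_i$ with $w_{i-1}$ for $2\le i\le a+1$, match $m_j$ with $w_j$ for $j\ge a+2$, and match $m_1$ with $w_{a+1}$. The men $m_2,\dots,m_{a+1}$ and the women $w_{a+2},\dots,w_n$ all receive their last choices, and none of them are matched to each other. They form $ab$ blocking pairs. For nearly equal $a$ and $b$, this is $\lfloor (n-1)^2/4\rfloor$.

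This example relies on the way last choices fit together in~\eqref{eq_cyclic}. If all men have the same list, only one of them can receive his last choice. What we actually need is weaker: each of the $a$ men should rank his partner below all of the $b$ women, and each of the $b$ women should rank her partner below all of the $a$ men. The difficulty is that these requirements are circular. Which men qualify depends on the group of women, and which women qualify depends on the group of men. Deferred acceptance will allow us to choose both groups together.

\section{Instability in marriage markets}\label{sec_marriage}

A \textbf{market} consists of a set $M$ of $N$ men and a set $W$ of $n$ women, where $N\ge n\ge 1$. Each agent $i$ has a strict ranking $\succ_i$ of all agents on the other side and prefers any partner to being single. The market is \textbf{balanced} if $N=n$.

A \textbf{matching} $\mu$ pairs every woman with a distinct man, and $\mu(i)$ denotes the partner of $i$. In a balanced market, matchings are therefore perfect. A pair $(m,w)$ \textbf{blocks} $\mu$ if $m\succ_w\mu(w)$ and either $m$ is single or $w\succ_m\mu(m)$. We write $\bp(\mu)$ for the number of blocking pairs. The \textbf{Shield number} is
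\[
\sigma(N,n)=\min_{\text{preferences}}\ \max_{\mu}\ \bp(\mu),
\]
and we abbreviate $\sigma(n,n)$ to $\sigma(n)$.

Sets $A\subseteq M$ and $B\subseteq W$ form a \textbf{blocking biclique} of size $(|A|,|B|)$ if every pair in $A\times B$ blocks. Any couple formed across these two groups makes both of its members better off.

\subsection{Blocking bicliques}

Our first result says that the configuration found in Section~\ref{sec_motivation} is present in every market.

\begin{theorem}\label{th_biclique}
Consider a balanced market with $n$ agents on each side, and let $a,b\ge1$ be integers with $a+b=n-1$. Then some matching has a blocking biclique of size $(a,b)$. The matching and the biclique can be computed in time $O(n^2)$.
\end{theorem}

The total size $n-1$ is the largest possible for every split. In the cyclic market, the pairs $(m_i,w_i)$ and $(m_i,w_{i-1})$ never block, because in each of them one agent is the other's last choice. Let $A$ and $B$ be the nonempty index sets of a blocking biclique. Then $B$ is disjoint from $A\cup(A-1)$. In particular, $A$ is a proper subset of the residues modulo $n$, so $A\cup(A-1)$ has at least $|A|+1$ elements. Hence $|A|+|B|\le n-1$.

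The theorem is proved in Appendix~\ref{app_biclique}, and the idea is as follows. Set one woman aside, so that some man is always free. Each man makes offers from the bottom of his list to the top. If all of them are rejected, he starts a second round in the same order. A woman gives priority to second-round offers, and within a round she keeps the man she likes least.

Now take a man whose second-round offer is being held and a woman who holds a first-round offer. She rejected him in his first round, so she likes him more than her partner. He has not reached her in his second round, so he likes her more than his partner. These two kinds of agents form a blocking biclique. The number of second-round offers being held grows by at most one at a time, and so we can stop when the groups have the desired sizes.

\subsection{The Shield number}

Taking $a$ and $b$ as equal as possible in Theorem~\ref{th_biclique} gives a lower bound on $\sigma(n)$. This bound counts only the pairs inside one biclique, yet it is exact.

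\begin{theorem}\label{th_shield}
For every $n\ge1$,
\[
\sigma(n)=\left\lfloor\frac{(n-1)^2}{4}\right\rfloor,
\]
and the minimum is attained by the cyclic market.
\end{theorem}

To prove the upper bound, we place the indices on a circle and draw each couple $(m_i,w_j)$ as the arc from $i$ to $j$. A blocking pair of the cyclic market then corresponds to one arc lying strictly inside another. In Appendix~\ref{app_shield}, we show that if $k$ arcs pass from $n$ to $1$, there are at most $k(n-1-k)$ such pairs.

\section{Unbalanced markets and roommates}\label{sec_other}

Suppose now that men outnumber women. There is then no need to set a woman aside. The single men can be included in the biclique, which has size $(N-b,b)$ for any $b\le n$ that we choose. The best choice of $b$ gives
\[
\gamma(N,n)=\max_{b\in\{0,\dots,n\}} b(N-b)=
\begin{cases}
\lfloor N^2/4\rfloor, & N\le 2n,\\
n(N-n), & N\ge 2n
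\end{cases}
\]
blocking pairs.

\begin{theorem}\label{th_unbalanced}
For all $N>n\ge1$,
\[
\gamma(N,n)\le\sigma(N,n)\le\gamma(N,n)+2N+N\sqrt{n\ln(n+1)}.
\]
\end{theorem}

Since $\gamma(N,n)\ge Nn/4$, the ratio $\sigma(N,n)/\gamma(N,n)$ tends to one as $n\to\infty$, uniformly in $N$. The upper bound again comes from opposed interests. Each pair draws a random number, which the man wants to be small and the woman wants to be large.

\medskip
We next drop the division into sides. A \textbf{roommates market} has $2n$ agents, each of whom strictly ranks all the others. A matching divides them into $n$ pairs, and an unordered pair blocks if its members prefer each other to their partners. Let $\sigma_{\mathrm R}(2n)$ be the minimum over preferences of the largest number of blocking pairs of a matching.

Splitting the agents into two sides and applying Theorem~\ref{th_shield} yields about $n^2/4$ blocking pairs. The correct value is twice as large.

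\begin{theorem}\label{th_roommates}
For every $n\ge1$,
\[
\frac{n^2}{2}-5n^{3/2}\le\sigma_{\mathrm R}(2n)\le\frac{n^2}{2}+4n+n\sqrt{2n\ln(n+1)}.
\]
\end{theorem}

There are $n(2n-1)$ pairs in total, so the blocking share is again one quarter in the limit. The biclique is replaced by a single group of nearly $n$ agents, within which almost all pairs block. Stable matchings need not exist among roommates, so we work with a fractional stable matching of an auxiliary market. We require it to spread each agent over many partners, which lets us round it with little loss. Theorems~\ref{th_unbalanced} and~\ref{th_roommates} are proved in Appendices~\ref{app_unbalanced} and~\ref{app_roommates}.

\subsection{Discussion}

The constant $1/4$ has the same origin in balanced marriage markets and among roommates. When interests are opposed, giving one agent a bad partner gives that partner a good one. Only about half of the population can be made eager to leave, and a quarter of all pairs have both members in that half. Our lower bounds show that such a half can be found under arbitrary preferences, even when most of its members cannot be given partners near the bottom of their lists.

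For balanced markets the answer is exact. Theorems~\ref{th_unbalanced} and~\ref{th_roommates} determine only the leading terms, and we leave the exact values of $\sigma(N,n)$ for $N>n$ and of $\sigma_{\mathrm R}(2n)$ open.

\begin{thebibliography}{99}

\bibitem[Abraham et~al.(2006)]{abraham}
Abraham, D.~J., P.~Bir\'o, and D.~F. Manlove (2006). ``Almost stable'' matchings in the roommates problem. In \emph{Approximation and Online Algorithms (WAOA 2005)}, 1--14.

\bibitem[Aharoni and Fleiner(2003)]{aharoni}
Aharoni, R. and T.~Fleiner (2003). On a lemma of Scarf. \emph{Journal of Combinatorial Theory, Series B} 87, 72--80.

\bibitem[Bir\'o et~al.(2010)]{biro}
Bir\'o, P., D.~F. Manlove, and S.~Mittal (2010). Size versus stability in the marriage problem. \emph{Theoretical Computer Science} 411, 1828--1841.

\bibitem[Corteel(2007)]{corteel}
Corteel, S. (2007). Crossings and alignments of permutations. \emph{Advances in Applied Mathematics} 38, 149--163.

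\bibitem[Edmonds(1965)]{edmonds}
Edmonds, J. (1965). Maximum matching and a polyhedron with 0,1-vertices. \emph{Journal of Research of the National Bureau of Standards} 69B, 125--130.

\bibitem[Eriksson and H\"aggstr\"om(2008)]{eriksson}
Eriksson, K. and O.~H\"aggstr\"om (2008). Instability of matchings in decentralized markets with various preference structures. \emph{International Journal of Game Theory} 36, 409--420.

\bibitem[Gale and Shapley(1962)]{gale}
Gale, D. and L.~S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

\bibitem[Hoeffding(1963)]{hoeffding}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58, 13--30.

\bibitem[Ishida(2026)]{ishida}
Ishida, Y. (2026). A quadratic lower bound for the Shield number of the stable marriage problem: Rearrangement, extremal construction, and biclique realizability. arXiv:2609.17418.

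\bibitem[Kavitha(2014)]{kavitha}
Kavitha, T. (2014). A size-popularity tradeoff in the stable marriage problem. \emph{SIAM Journal on Computing} 43, 52--71.

\bibitem[Kir\'aly(2011)]{kiraly}
Kir\'aly, Z. (2011). Better and simpler approximation algorithms for the stable marriage problem. \emph{Algorithmica} 60, 3--20.

\bibitem[Knutson et~al.(2013)]{knutson}
Knutson, A., T.~Lam, and D.~E. Speyer (2013). Positroid varieties: Juggling and geometry. \emph{Compositio Mathematica} 149, 1710--1752.

\bibitem[McVitie and Wilson(1971)]{mcvitie}
McVitie, D.~G. and L.~B. Wilson (1971). The stable marriage problem. \emph{Communications of the ACM} 14, 486--490.

\bibitem[Nguyen and Vohra(2018)]{nguyen}
Nguyen, T. and R.~Vohra (2018). Near-feasible stable matchings with couples. \emph{American Economic Review} 108, 3154--3169.

\bibitem[Postnikov(2006)]{postnikov}
Postnikov, A. (2006). Total positivity, Grassmannians, and networks. arXiv:math/0609764.

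\bibitem[Scarf(1967)]{scarf}
Scarf, H.~E. (1967). The core of an $N$ person game. \emph{Econometrica} 35, 50--69.

\end{thebibliography}

\appendix

\section{Proofs}

\subsection{An extension of Theorem~\ref{th_biclique} and its proof}\label{app_biclique}

We first prove a result for unbalanced markets and then deduce Theorem~\ref{th_biclique}.

\begin{proposition}\label{prop_biclique}
Consider a market with $N>n$, and let $b\in\{1,\dots,n\}$. There are a matching $\mu$ and a set $B$ of $b$ women such that $A=M\setminus\mu(B)$ and $B$ form a blocking biclique. They can be computed in time $O(Nn)$.
\end{proposition}

\begin{proof}
Give each man a sequence of $2n$ offers. His \emph{first round} consists of one offer to each woman, from his least preferred to his most preferred. His \emph{second round} consists of another offer to each woman, in the same order. Each woman orders offers by priority. Every second-round offer has higher priority than every first-round offer. Between two offers from the same round, the one from the man she likes less has higher priority.

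At any time, a woman holds the offer of highest priority among those she has received. A man is \emph{free} if none of his offers is held. Initially no offers have been made. At each step, one free man makes the next offer in his sequence. In particular, at most one offer of each man is held at any time.

Call a state \emph{settled} if every free man has made all of his first-round offers. In a state that is not settled, the next offer is made by a free man who is still in his first round. In a settled state, we stop if no woman holds a first-round offer. Otherwise, any free man makes the next offer.

\smallskip
\noindent\emph{Settled states give bicliques.}
Since $N>n$, some man is always free. In a settled state, he has made an offer to every woman, so every woman holds an offer. The held offers thus define a matching $\mu$. Let $B$ be the set of women who hold first-round offers, and let $A=M\setminus\mu(B)$. Fix $m\in A$ and $w\in B$.

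The man $m$ is either free or has a second-round offer held. In both cases he has completed his first round. So $w$ has received a first-round offer from $m$, while she holds a first-round offer from $\mu(w)\ne m$. By the priority rule, $m\succ_w\mu(w)$.

Because $w$ holds a first-round offer, she has never received a second-round offer. If $m$ is not single, he has therefore made his second-round offer to $\mu(m)$ but not the one to $w$. Hence $w$ comes later in his order, which means that $w\succ_m\mu(m)$. We conclude that $(m,w)$ blocks $\mu$.

\smallskip
\noindent\emph{Every size occurs.}
The process can always take the prescribed step. This is clear in a state that is not settled. In a settled state with $B\ne\emptyset$, a free man has an offer left, since he has not made a second-round offer to any woman in $B$. There are only $2Nn$ offers, so the process ends, and it does so in a settled state with $B=\emptyset$.

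Before the first settled state, only first-round offers are made, so $|B|=n$ in that state. Between two consecutive settled states, exactly one second-round offer is made. The women outside $B$ are precisely those who have received a second-round offer. Thus $|B|$ decreases by at most one from each settled state to the next, and some settled state has $|B|=b$.

With the rankings stored in tables, and the free men kept in two lists according to their round, each offer takes constant time. The running time is $O(Nn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_biclique}]
Remove any woman $w_0$ and apply Proposition~\ref{prop_biclique} to the remaining $n$ men and $n-1$ women. We obtain a matching with a blocking biclique $(A,B)$, where $|B|=b$ and $|A|=n-b=a+1$. Exactly one man $m_0$ is single, and he belongs to $A$. Match him with $w_0$. No other agent changes partners, so $A\setminus\{m_0\}$ and $B$ form a blocking biclique of size $(a,b)$.
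\end{proof}

\subsection{Proof of Theorem~\ref{th_shield}}\label{app_shield}

The upper bound follows from a more precise statement about the cyclic market.

\begin{proposition}\label{prop_cyclic}
In the cyclic market, let $\mu$ match $m_i$ with $w_{\pi(i)}$, where $\pi$ is a permutation of $\{1,\dots,n\}$. Let $k$ be the number of indices $i$ with $\pi(i)<i$. Then
\[
\bp(\mu)\le k(n-1-k).
\]
\end{proposition}

\begin{proof}
Let $r(i,j)\in\{0,\dots,n-1\}$ be the residue of $j-i$ modulo $n$. By~\eqref{eq_cyclic}, man $m_i$ prefers smaller values of $r(i,j)$ and woman $w_j$ prefers larger ones. Hence $(m_i,w_{\pi(i')})$ blocks if and only if
\begin{equation}\label{eq_block}
r(i',\pi(i'))<r(i,\pi(i'))<r(i,\pi(i)).
\end{equation}
Let the \emph{arc} $J_i$ be the sequence $i,i+1,\dots,\pi(i)$, read modulo $n$, with $r(i,\pi(i))$ steps. The second inequality in~\eqref{eq_block} says that $\pi(i')$ occurs in $J_i$ before its last term. The first says that, going back from there to $i'$, we do not reach its first term. So~\eqref{eq_block} holds exactly when $J_{i'}$ is a run of consecutive terms of $J_i$ containing neither end. In this case we say that $J_{i'}$ is \emph{inside} $J_i$. We must count the ordered pairs of arcs related in this way.

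Let
\[
E=\{i\colon \pi(i)\ge i\},\qquad D=\{i\colon \pi(i)<i\},
\]
so that $|D|=k$. Let $I_i$ be the closed interval of the real line with endpoints $i$ and $\pi(i)$. For $e\in E$, the arc $J_e$ lists the integers in $I_e$. For $d\in D$, the arc $J_d$ is $d,\dots,n,1,\dots,\pi(d)$. There are four cases, where $e,e'\in E$ and $d,d'\in D$:
\begin{enumerate}
\item $J_e$ is inside $J_{e'}$ if and only if $I_e$ lies in the interior of $I_{e'}$.
\item $J_{d'}$ is inside $J_d$ if and only if $d<d'$ and $\pi(d')<\pi(d)$, that is, $I_d$ lies in the interior of $I_{d'}$.
\item $J_d$ is never inside $J_e$, because only $J_d$ contains the step from $n$ to $1$.
\item $J_e$ is inside $J_d$ if and only if $e>d$ or $\pi(e)<\pi(d)$, that is, $I_e\cap I_d=\emptyset$.
\end{enumerate}
Let $C_E$ and $C_D$ count the pairs in the first and second cases. Let $X$ count the pairs $(d,e)\in D\times E$ with $I_d\cap I_e\ne\emptyset$. Then
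\begin{equation}\label{eq_count}
\bp(\mu)=C_E+C_D+k(n-k)-X .
\end{equation}

To bound $X$ from below, define for $x\in\{1,\dots,n\}$
\[
p(x)=\big|\{e\in E\colon e\le x\le\pi(e)\}\big|,\qquad
q(x)=\big|\{d\in D\colon \pi(d)<x<d\}\big|.
\]
The sets $\{i\colon i\le x\}$ and $\{i\colon \pi(i)<x\}$ have $x$ and $x-1$ elements. After removing their common elements, $p(x)$ remain in the first and $q(x)$ in the second. Therefore
\begin{equation}\label{eq_pq}
p(x)=q(x)+1 .
\end{equation}
Since $d\ne e$, the intervals $I_d$ and $I_e$ meet if and only if $e\le\pi(d)\le\pi(e)$ or $\pi(d)<e<d$. These two alternatives are exclusive. Using~\eqref{eq_pq}, we get
\[
X=\sum_{d\in D}p(\pi(d))+\sum_{e\in E}q(e)
=k+\sum_{d\in D}q(\pi(d))+\sum_{e\in E}\big(p(e)-1\big).
\]
If $I_d$ lies in the interior of $I_{d'}$, then $d'$ is counted in $q(\pi(d))$. So the first sum on the right is at least $C_D$. If $I_e$ lies in the interior of $I_{e'}$, then $e'$ is counted in $p(e)$, in addition to $e$ itself. So the second sum is at least $C_E$. Thus $X\ge k+C_D+C_E$, and~\eqref{eq_count} gives $\bp(\mu)\le k(n-k)-k$.
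\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_shield}]
The maximum of $k(n-1-k)$ over integers $k$ is $\lfloor(n-1)^2/4\rfloor$. By Proposition~\ref{prop_cyclic}, no matching of the cyclic market has more blocking pairs. For $n\le2$ this number is zero, and we are done. For $n\ge3$, Theorem~\ref{th_biclique} with $a=\lfloor(n-1)/2\rfloor$ and $b=\lceil(n-1)/2\rceil$ shows that every market has a matching with at least $ab=\lfloor(n-1)^2/4\rfloor$ blocking pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{th_unbalanced}}\label{app_unbalanced}

The lower bound is immediate from Proposition~\ref{prop_biclique}. For the upper bound, we use the inequality of \cite{hoeffding}: if $Z$ is a sum of $K$ independent random variables with values in $[0,1]$ and $\lambda>0$, then
\begin{equation}\label{eq_hoeffding}
\Pr\big(Z\ge\mathbb E Z+\lambda\big)\le\exp(-2\lambda^2/K).
\end{equation}
We write $t^+=\max\{t,0\}$ and $G=\{0,1/n,\dots,1\}$.

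Draw independent uniform numbers $U(m,w)\in(0,1)$, which are almost surely distinct. Let each man prefer smaller values of $U$ and each woman prefer larger values. For $x\in[0,1]^M$ and $y\in[0,1]^W$, put
\[
Z(x,y)=\big|\{(m,w)\colon y_w<U(m,w)<x_m\}\big|,\qquad
S(x,y)=\sum_{m,w}(x_m-y_w)^+ .
\]
For fixed $x$ and $y$, the variable $Z(x,y)$ is a sum of $Nn$ independent indicators with total mean $S(x,y)$. Take $\lambda=N\sqrt{n\ln(n+1)}$. The right-hand side of~\eqref{eq_hoeffding} is then $(n+1)^{-2N}$, while $G^M\times G^W$ has $(n+1)^{N+n}<(n+1)^{2N}$ elements. By the union bound, we can fix a realization of $U$ with distinct values such that $Z\le S+\lambda$ on all of $G^M\times G^W$.

For arbitrary $x$ and $y$, round $x$ up and $y$ down to the grid. This does not decrease $Z$, and it raises each of the $Nn$ terms of $S$ by at most $2/n$. Hence
\begin{equation}\label{eq_uniform}
Z(x,y)\le S(x,y)+2N+\lambda\qquad\text{for all } x,y .
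\end{equation}

Now take any matching $\mu$. Put $x_m=U(m,\mu(m))$ if $m$ is matched and $x_m=1$ if he is single, and put $y_w=x_{\mu(w)}$. Then $\bp(\mu)=Z(x,y)$. For $t\in[0,1)$, let $b(t)\le n$ be the number of women with $y_w\le t$. Their partners are exactly the men with $x_m\le t$. Therefore
\[
S(x,y)=\int_0^1\big|\{(m,w)\colon y_w\le t<x_m\}\big|\,dt
=\int_0^1 b(t)\big(N-b(t)\big)\,dt\le\gamma(N,n).
\]
Together with~\eqref{eq_uniform}, this proves the upper bound.\qed

\subsection{Proof of Theorem~\ref{th_roommates}}\label{app_roommates}

We use two classical results. The first is the lemma of \cite{scarf}, in the form used by \cite{nguyen}.

\begin{lemma}[Scarf]\label{lm_scarf}
Let $Q$ be a nonnegative matrix with no zero column, and let $v$ be a positive vector indexed by its rows. Suppose that each row strictly ranks the columns in which it has a positive entry. Then there is $z\ge0$ with $Qz\le v$ such that every column $c$ is \emph{dominated} at some row $r$. This means that $Q_{rc}>0$, that $(Qz)_r=v_r$, and that $r$ ranks every column $c'$ with $Q_{rc'}z_{c'}>0$ at least as high as $c$.
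\end{lemma}

The second is the description of the matching polytope by \cite{edmonds}.

\begin{lemma}[Edmonds]\label{lm_edmonds}
Suppose that the edges of a graph have nonnegative weights, that the weight at each vertex is at most $1$, and that the weight inside each set of an odd number $s\ge3$ of vertices is at most $(s-1)/2$. Then the weight vector is a convex combination of indicator vectors of sets of disjoint edges.
\end{lemma}

\begin{proof}[Proof of the lower bound]
Fix a roommates market and put $\varepsilon=1/(2\sqrt n)$. For each ordered pair of distinct agents, introduce a \emph{contract} $ij$, which pairs $i$ with $j$ and \emph{marks} $i$. Give each agent $i$ an auxiliary ranking of the contracts that involve $i$. The contracts $ji$ that mark the other agent come first, in any order. The contracts that mark $i$ come next, in the reverse of the true preference: $ij'$ is above $ij$ if and only if $j\succ_i j'$.

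Apply Lemma~\ref{lm_scarf} to the constraints
\[
\sum_{j\ne i}(z_{ij}+z_{ji})\le1\quad\text{for each agent } i,
\qquad
z_{ij}\le\varepsilon\quad\text{for each contract } ij,
\]
where the row of an agent uses that agent's auxiliary ranking. In the resulting solution $z$, call a contract \emph{full} if $z_{ij}=\varepsilon$. A contract that is not full is dominated at one of its two agents. The total weight $T=\sum z_{ij}$ is at most $n$, so there are at most $n/\varepsilon=2n^{3/2}$ full contracts.

\smallskip
\noindent\emph{The total weight is close to $n$.}
Suppose that $u\ge1$ agents have slack constraints. Both contracts between any two of them are full. Hence $2\varepsilon(u-1)<1$, and so $u<1+\sqrt n\le2\sqrt n$. All other agents have tight constraints. Whether or not there are slack agents, it follows that $T\ge n-\sqrt n$.

\smallskip
\noindent\emph{Rounding.}
Give the unordered pair $\{i,j\}$ the weight $z_{ij}+z_{ji}\le2\varepsilon$. The weight inside a set of $s$ agents is at most
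\[
\min\Big\{\frac s2,\ \varepsilon s(s-1)\Big\}\le(1+2\varepsilon)\frac{s-1}{2}.
\]
To check this inequality, use the first term of the minimum when $2\varepsilon(s-1)\ge1$ and the second otherwise. Thus Lemma~\ref{lm_edmonds} applies to the weights divided by $1+2\varepsilon$. It yields $h$ disjoint pairs of positive weight, where
\[
n\ge h\ge\frac{T}{1+2\varepsilon}\ge T-2\varepsilon n\ge n-2\sqrt n .
\]
For each of these pairs, choose a contract of positive weight between its members. Let $H$ be the set of the $h$ agents marked by the chosen contracts. Complete the $h$ pairs arbitrarily to a matching $\mu$. No two agents in $H$ are partners, and $z_{i\mu(i)}>0$ for every $i\in H$.

\smallskip
\noindent\emph{Almost all pairs in $H$ block.}
Let $i,j\in H$ be distinct, and suppose that $ij$ is not full. This contract is not dominated at $j$, because $j$ ranks it above the contract $j\mu(j)$, which has positive weight. So it is dominated at $i$. Then $i$ ranks $i\mu(i)$ above $ij$ in the auxiliary ranking, which means that $j\succ_i\mu(i)$. In the same way, $i\succ_j\mu(j)$ if $ji$ is not full. Hence $\{i,j\}$ blocks unless one of its two contracts is full.

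Since $h^2\ge n^2-2n(n-h)\ge n^2-4n^{3/2}$, we obtain
\[
\bp(\mu)\ge\binom h2-2n^{3/2}\ge\frac{n^2-4n^{3/2}-n}{2}-2n^{3/2}\ge\frac{n^2}{2}-5n^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
Number the agents. For $i<j$, draw independent uniform numbers $U(i,j)\in(0,1)$, and set $U(j,i)=1-U(i,j)$. Let agent $i$ prefer smaller values of $U(i,\cdot)$. These preferences are almost surely strict. For $x\in[0,1]^{2n}$, put
\[
Z(x)=\big|\{(i,j)\colon i<j,\ 1-x_j<U(i,j)<x_i\}\big|,\qquad
S(x)=\sum_{i<j}(x_i+x_j-1)^+ .
\]
For fixed $x$, the variable $Z(x)$ is a sum of fewer than $2n^2$ independent indicators with total mean $S(x)$. With $\lambda=n\sqrt{2n\ln(n+1)}$, the right-hand side of~\eqref{eq_hoeffding} is less than $(n+1)^{-2n}$. By the union bound, we can fix a realization with strict preferences such that $Z\le S+\lambda$ on $G^{2n}$. Rounding $x$ up to the grid does not decrease $Z$ and raises each term of $S$ by at most $2/n$. Hence $Z(x)\le S(x)+4n+\lambda$ for all $x$.

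Given a matching $\mu$, put $x_i=U(i,\mu(i))$. Then $\bp(\mu)=Z(x)$ and $1-x_j=x_{\mu(j)}$. Let $b(t)$ be the number of agents with $x_i\le t$. Since $\mu$ permutes the agents,
\[
S(x)\le\frac12\sum_{i,j}\big(x_i-x_{\mu(j)}\big)^+
=\frac12\int_0^1 b(t)\big(2n-b(t)\big)\,dt\le\frac{n^2}{2}.
\]
Thus every matching has at most $n^2/2+4n+\lambda$ blocking pairs.
\end{proof}

\end{document}
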